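# A short proof of ultra-exponential convergence for monotone SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved that a class of strongly dissipative SPDEs, including stochastic porous medium and $p$-Laplace equations, converges to equilibrium from $L^2(\mu)$ to the supremum norm at an explicit exponential rate. We give a short proof of the full theorem, with the same hypotheses and the same rate. The coupling is linear, and one monotone quantity shows that it succeeds and bounds its cost. The invariant measure and ultraboundedness, which the original proof imports from earlier work, follow in a few lines. The argument also gives a larger rate in closed form, and an explicit rate in the presence of an arbitrarily large anti-dissipative term.

## 1. The theorem

Let $V\subset H\subset V^*$ be a Gelfand triple, with $H$ a separable Hilbert space and $V$ a reflexive Banach space. Write $|\cdot|$ for the norm of $H$ and $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$. Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $E$, and let $Q:E\to H$ be an injective Hilbert–Schmidt operator. Put $\|u\|_Q=|Q^{-1}u|_E$ for $u\in Q(E)$, and $\|u\|_Q=\infty$ otherwise. Consider

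$$dX_t=b(X_t)\,dt+Q\,dW_t. \tag{1}$$

The map $b:V\to V^*$ is measurable. For some $r>1$, $C_1\ge0$, $C_2>0$ and all $u,v,w\in V$, assume:

- **(A1)** $s\mapsto\langle b(u+sv),w\rangle$ is continuous on $\mathbb R$;
- **(A2)** $\langle b(u)-b(v),u-v\rangle\le C_1|u-v|^2$;
- **(A3)** $\langle b(v),v\rangle\le C_1-C_2\|v\|_V^{r+1}$;
- **(A4)** $|\langle b(v),u\rangle|\le C_1(1+\|v\|_V^{r+1}+\|u\|_V^{r+1})$.

The main hypothesis is that, for some $\theta\in[2,\infty)\cap(r-1,\infty)$, some $\eta,\delta>0$ and all $u\ne v$ in $V$,

$$2\langle b(u)-b(v),u-v\rangle\le-\max\big\{\eta\|u-v\|_Q^\theta\,|u-v|^{r+1-\theta},\ \delta|u-v|^{r+1}\big\}. \tag{D}$$

Let $X^x$ be the solution of (1) starting at $x$, and let $P_tf(x)=\mathbb Ef(X^x_t)$. Set

$$p=\frac{r+1}{r-1},\qquad q=\theta+1-r>0,\qquad M=\big(\eta\,\delta^{q/(r-1)}\big)^{-2/\theta},$$

$$\alpha=\frac{\theta+2}{q}\Big(\frac{\theta p}{q}\Big)^{p}M
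=\Big(\frac{\theta r+\theta}{r-1}\Big)^{\frac{r+1}{r-1}}\frac{2+\theta}{(\theta+1-r)^{\frac{2r}{r-1}}\,\delta^{\frac{2(\theta+1-r)}{\theta(r-1)}}\,\eta^{\frac2\theta}},$$

and $\varepsilon(t)=\exp(\alpha t^{-p})-1$.

**Theorem 1** (Wang [10, Theorem 2.1]). *Assume (A1)–(A4) and (D). Then $P_t$ has a unique invariant probability measure $\mu$. The number*

$$\lambda=\sup_{t>0}\frac1t\log\frac2{\varepsilon(t)}$$

*is positive, and there is $C<\infty$ such that*

$$\sup_{y\in H}|P_tf(y)-\mu(f)|^2\le Ce^{-\lambda t}\big(\mu(f^2)-\mu(f)^2\big),\qquad t\ge1,\ f\in L^2(\mu). \tag{2}$$

*Moreover,*

$$\lambda\ge L\,\{\log(1+2e^{-p})\}^{1/p}\ge \frac Le, \tag{3}$$

*where*

$$L=p\,\alpha^{-1/p}=\frac{(\theta+1-r)^{\frac{2r}{r+1}}\,\delta^{\frac{2(\theta+1-r)}{\theta(r+1)}}\,\eta^{\frac{2(r-1)}{\theta(r+1)}}}{\theta\,(2+\theta)^{\frac{r-1}{r+1}}}.$$

## 2. Previous work and what is new

Coupling by change of measure was used to prove Harnack inequalities by Arnaudon, Thalmaier and Wang [1], and was applied to porous medium equations by Wang [8]. Liu [5] extended it to monotone drifts, proving ultraboundedness and uniform exponential ergodicity without an explicit rate. The explicit rate is due to Wang [10].

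A later argument by approximate reflection couplings [11] gives exponential convergence in total variation under more general hypotheses. It does not give (2) with the stated rate. See [2] for a recent survey of the $p$-Laplace case. The only proof of Theorem 1 that I know of is the original one.

That proof rests on two earlier results.

- It starts from [5, Theorem 1.4], which supplies a unique invariant measure, its full support, the strong Feller property and ultraboundedness. The proof of that result uses a Harnack inequality, compactness of $V\subset H$, the Krylov–Bogoliubov method, exponential moment estimates and Doob's theorem.
- It couples two solutions with a non-Lipschitz drift $\beta(X-Y)/|X-Y|^{a}$, $0<a<1$. The well-posedness of this coupling is taken from [8, Theorem A.2]. Its coupling time and its cost are then estimated separately.

The proof below needs neither result. There are two simplifications.

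1. **A linear coupling with one monotone quantity.** We use the drift $k(t)(X-Y)$, where $\theta k'=qk^2$ once the drift is switched on. The function $k^\theta|X-Y|^q$ then decreases, and its decrease bounds the cost of the drift. Since $k$ blows up at the terminal time, the same inequality forces the solutions together.

2. **No prior ergodic theory.** The coupling gives an inequality, (8) below, that is uniform in both starting points. Wang obtains this inequality too, but integrates it in both variables and returns to the supremum norm through [5]. We use it pointwise. It produces $\mu$ by Banach's fixed point theorem, and integrating it in just one variable gives ultraboundedness.

Thus compactness, exponential moments of the solution, irreducibility, full support and the strong Feller property are neither cited nor reproved.

From [10] I keep the change of measure, the Cauchy–Schwarz step and the initial period without control. Linear drifts that blow up at the terminal time, and the weighting of the distance by their coefficient, appear in Wang's work [9] on elliptic SDEs with multiplicative noise; see [12] for semilinear SPDEs. The additional observation here is that the exponents $(\theta,q)$ make this device fit the nonlinear condition (D) exactly. Contraction of oscillations is the classical argument of Doeblin and Dobrushin [3].

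### Standard tools

We use Girsanov's theorem and two basic facts about variational equations, all of which the original proof also uses. A solution on $[0,S]$ is a continuous adapted $H$-valued process, with paths in $L^{r+1}(0,S;V)$, that satisfies the equation in $V^*$.

**Well-posedness** ([4]; [6, Theorem 4.2.4]). Let $B:[0,S]\times V\to V^*$ be measurable and satisfy (A1) for each $t$. Suppose that, for some $K,c>0$,

$$\langle B(t,u)-B(t,v),u-v\rangle\le K|u-v|^2,$$

$$\langle B(t,v),v\rangle\le K(1+|v|^2)-c\|v\|_V^{r+1},\qquad \|B(t,v)\|_{V^*}\le K(1+\|v\|_V^r).$$

Then the equation with drift $B$ and additive Hilbert–Schmidt noise has a unique solution from every point of $H$. It is also unique in law [7].

This applies to $b$: the last bound follows from (A4) by taking $\|u\|_V=1+\|v\|_V$. The solutions of (1) form a Markov process [6, Section 4.3]. Since $r>1$, the hypotheses are preserved when a bounded measurable family of linear operators on $H$ is added to $B$.

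**Chain rule** ([6, Theorem 4.2.5], with no noise). Let $Z\in C([0,S];H)\cap L^{r+1}(0,S;V)$ and $Z'\in L^{(r+1)/r}(0,S;V^*)$. Then $|Z|^2$ is absolutely continuous and $(|Z|^2)'=2\langle Z',Z\rangle$ almost everywhere.

## 3. Proof of Theorem 1

### Step 1. The linear coupling

Fix $x,y\in H$ and $T>0$. Put

$$h=\frac{qT}{\theta p},\qquad s=\frac{2h}{r-1},\qquad\text{so that}\qquad T-s=\frac{(\theta+2)h}{q}.$$

Let $k(t)=0$ on $[0,s)$ and $k(t)=\dfrac{\theta}{q(T-t)}$ on $[s,T)$. Then $k(s)\le1/h$, and $\theta k'=qk^2$ on $(s,T)$. Let $X=X^x$, and let $Y$ solve

$$dY_t=b(Y_t)\,dt+k(t)(X_t-Y_t)\,dt+Q\,dW_t,\qquad Y_0=y,\quad t<T.$$

On each $[0,S]$ with $S<T$, the system for $(X,Y)$ is a bounded linear perturbation of two copies of (1). It is therefore well posed in $H\times H$.

Put $Z=X-Y$ and $\rho=|Z|$. The noise cancels in $Z$, so we can argue path by path. By the chain rule and (D), $\rho$ is nonincreasing, and for almost every $t$ with $\rho_t>0$,

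$$(\rho^2)'\le-\max\big\{\eta\|Z\|_Q^\theta\,\rho^{2-q},\ \delta\rho^{r+1}\big\}-2k\rho^2. \tag{4}$$

If $Z$ reaches zero it stays there, so it suffices to compute while $\rho>0$.

On $(0,s)$, (4) gives $(\rho^{1-r})'\ge\delta(r-1)/2$. Hence $\rho_s\le(\delta h)^{-1/(r-1)}$, whatever $x$ and $y$ are.

On $(s,T)$, (4) gives

$$(k^\theta\rho^q)'\le(\theta k'-qk^2)\,k^{\theta-1}\rho^q-\frac{q\eta}2\|kZ\|_Q^\theta=-\frac{q\eta}2\|kZ\|_Q^\theta.$$

Integrating, we obtain the key estimate

$$k(t)^\theta\rho_t^q+\frac{q\eta}{2}\int_s^t\|k(u)Z_u\|_Q^\theta\,du\le h^{-\theta}(\delta h)^{-q/(r-1)},\qquad s\le t<T. \tag{5}$$

Since $k(t)\to\infty$, the first term shows that $Y_t\to X_T$ as $t\uparrow T$.

The second term shows that $\zeta_t=Q^{-1}(k(t)Z_t)$ is defined for almost every $t$; set $\zeta_t=0$ otherwise. This process is progressively measurable, because $Q^{-1}$ is a Borel map on the Borel set $Q(E)$. It vanishes on $[0,s)$. As $\theta\ge2$, Jensen's inequality on $[s,T]$ gives

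$$\int_0^T|\zeta_t|_E^2\,dt\le(T-s)\left(\frac{2h^{-\theta}(\delta h)^{-q/(r-1)}}{\eta\,(\theta+2)h}\right)^{2/\theta}\le(T-s)Mh^{-p-1}=\alpha T^{-p}. \tag{6}$$

In the second inequality we used $2\le\theta+2$ and $\theta+1+\frac q{r-1}=\frac\theta2(p+1)$.

### Step 2. Change of measure

Let

$$R=\exp\Big(-\int_0^T\langle\zeta_t,dW_t\rangle_E-\frac12\int_0^T|\zeta_t|_E^2\,dt\Big).$$

By (6), Novikov's condition holds for both $\zeta$ and $2\zeta$. Thus $\mathbb ER=1$. Also, $R^2$ is the stochastic exponential associated with $-2\zeta$, multiplied by $\exp\int_0^T|\zeta_t|_E^2\,dt$. Hence

$$\mathbb E(R-1)^2=\mathbb ER^2-1\le\varepsilon(T).$$

Under $R\,\mathbb P$, the process $W_t+\int_0^t\zeta_u\,du$ is a cylindrical Brownian motion, and $Y$ solves (1) driven by it. By uniqueness in law, $P_tf(y)=\mathbb E[Rf(Y_t)]$ for $t<T$. For bounded continuous $f$, letting $t\uparrow T$ gives

$$P_Tf(y)=\mathbb E[Rf(X_T)]. \tag{7}$$

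Both sides are integrals of $f$ against probability measures on $H$, so (7) holds for all bounded Borel $f$. Subtract $P_Tf(x)=\mathbb Ef(X_T)$ and apply Cauchy–Schwarz:

$$|P_Tf(y)-P_Tf(x)|^2\le\varepsilon(T)\,P_T(f^2)(x),\qquad x,y\in H,\ T>0. \tag{8}$$

### Step 3. Conclusion

The rest of the proof uses only (8) and the fact that $P_t$ is a Markov semigroup.

*Contraction.* The continuous function $t^{-1}\log(2/\varepsilon(t))$ tends to $-\infty$ as $t\downarrow0$ and is asymptotic to $pt^{-1}\log t$ as $t\to\infty$. Its supremum $\lambda$ is therefore positive and attained at some $t_0$, where $\varepsilon(t_0)=2e^{-\lambda t_0}$.

For bounded Borel $f$, write $\operatorname{osc}f=\sup f-\inf f$. After subtracting a constant from $f$, we have $|f|\le\frac12\operatorname{osc}f$. So (8) implies

$$(\operatorname{osc}P_{t_0}f)^2\le e^{-\lambda t_0}(\operatorname{osc}f)^2. \tag{9}$$

*The invariant measure.* Probability measures on $H$ form a complete metric space under the total variation distance $\sup_{\operatorname{osc}f\le1}|\nu(f)-\nu'(f)|$. By (9), the map $\nu\mapsto\nu P_{t_0}$ is a strict contraction, so it has a unique fixed point $\mu$. Each $\mu P_t$ is also a fixed point and hence equals $\mu$. Thus $\mu$ is the unique invariant probability measure.

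*Proof of (2).* Let $f$ be bounded; we may assume $\mu(f)=0$. Integrating (8) in $x$ alone gives, for every $y$,

$$|P_1f(y)|^2\le\int_H|P_1f(y)-P_1f(x)|^2\,\mu(dx)\le\varepsilon(1)\,\mu(f^2).$$

Markov operators do not increase oscillation, and $\mu(P_tf)=0$. For $t\ge1$, applying (9) $\lfloor(t-1)/t_0\rfloor$ times therefore yields

$$\sup_H|P_tf|^2\le(\operatorname{osc}P_tf)^2\le e^{-\lambda(t-1-t_0)}(\operatorname{osc}P_1f)^2\le4\varepsilon(1)\,e^{-\lambda(t-1-t_0)}\mu(f^2).$$

This is (2) for bounded $f$, with $C=4\varepsilon(1)e^{\lambda(1+t_0)}$.

For a Borel function $f\in L^2(\mu)$, applying (2) to $|f|\wedge n$ shows that $P_t|f|(y)<\infty$ for every $y$ and $t\ge1$. Now apply (2) to $(-n)\vee(f\wedge n)$ and use dominated convergence.

*Proof of (3).* In the definition of $\lambda$, choose $t$ with $\varepsilon(t)=2e^{-p}$. This gives

$$\lambda\ge p/t=L\{\log(1+2e^{-p})\}^{1/p}.$$

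Finally, $\log(1+2z)\ge z$ on $[0,1]$ by concavity, so the last expression is at least $L/e$. ∎

## 4. Two by-products

The proof of Theorem 1 is complete. The same coupling also improves the rate and handles a weaker hypothesis. For $\gamma>0$, let $(\mathrm D_\gamma)$ denote (D) with $\gamma|u-v|^2$ added to its right side. Wang [10, end of Section 2] notes that ultra-exponential convergence persists under $(\mathrm D_\gamma)$, and leaves open the derivation of an explicit rate for arbitrary $\gamma$.

**Proposition 2.** *Assume (A1)–(A4).*

*(a) Under (D), estimate (2) holds with $\lambda$ replaced by*

$$\Lambda=\frac pe\Big(\frac4\alpha\Big)^{1/p},\qquad\text{and}\qquad\Lambda\ge2^{1/p}\lambda.$$

*(b) Under $(\mathrm D_\gamma)$ with any $\gamma>0$, there is a unique invariant probability measure, and (2) holds with $\lambda$ replaced by*

$$\lambda_\gamma=\frac{2\gamma}{p}\log\Big(1+\exp\big[-\alpha(e\gamma/p)^p\big]\Big).$$

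*Proof.* The construction of $\mu$ and the proof of (2) in Step 3 need only two inputs. These are (8) at $T=1$ with some finite constant, and (9) at some $t_0$ with the desired rate. By (7), if $\frac12\mathbb E|R-1|\le\kappa$ for all $x,y$, then $\operatorname{osc}P_Tf\le\kappa\operatorname{osc}f$.

(a) Pinsker's inequality and (6) give

$$(\mathbb E|R-1|)^2\le2\,\mathbb E[-\log R]=\mathbb E\int_0^T|\zeta_t|_E^2\,dt\le\alpha T^{-p}.$$

For $T=e(\alpha/4)^{1/p}$ we may thus take $\kappa^2=e^{-p}=e^{-\Lambda T}$. This is (9) with $t_0=T$ and rate $\Lambda$. Since $\varepsilon(t)\ge\alpha t^{-p}$,

$$\lambda\le\sup_{t>0}\frac1t\log\frac{2t^p}{\alpha}=\frac pe\Big(\frac2\alpha\Big)^{1/p}=2^{-1/p}\Lambda.$$

(b) Use the same equation for $Y$. The maximum in (D) is homogeneous of degree $r+1>2$ in $u-v$. Hence $\widetilde Z_t=e^{-\gamma t/2}Z_t$ and its norm satisfy (4). Applying the computation of Step 1 to $\widetilde Z$ gives $Y_t\to X_T$ and

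$$\int_0^T|\zeta_t|_E^2\,dt\le A:=e^{\gamma T}\alpha T^{-p}.$$

Step 2 then gives (7), the bound $\mathbb ER^2\le e^A$, and (8) with the constant $e^A-1$. By Jensen's inequality under $R\,\mathbb P$,

$$1-\tfrac12\mathbb E|R-1|=\mathbb E\min(1,R)\ge\mathbb E\frac{R}{1+R}\ge\frac1{1+\mathbb ER^2}\ge\frac1{1+e^A}.$$

So we may take $\kappa=(1+e^{-A})^{-1}$. For $T=p/\gamma$ this gives $\kappa^2=e^{-\lambda_\gamma T}$, which is (9) with $t_0=T$ and rate $\lambda_\gamma$. ∎
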